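\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\zf}{\zeta_d^{*}}
\newcommand{\Split}{\textnormal{\textsc{Split}}}
\newcommand{\Merge}{\textnormal{\textsc{Merge}}}
\newcommand{\Near}{\textnormal{\textsc{Near}}}
\newcommand{\Advance}{\textnormal{\textsc{Advance}}}

\begin{document}

\title{Locating a Moving Target in a Graph Takes\\
$\Theta(n^{1/3})$ Direction Queries per Round}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the directional localization game an invisible robber walks on a graph. In every round each cop queries one vertex, and the cops win once they know where the robber is. With \emph{full feedback}, a query returns all neighbors of the queried vertex that lie on shortest paths to the robber. The game was introduced by [Jones and Kinnersley, 2026], who asked whether any graph needs more than two cops in this model. For graphs with $n$ vertices, the largest number of cops needed was known only to lie between $2$ and $\lfloor n/2\rfloor$. We prove that it is $\Theta(n^{1/3})$. The lower bound is attained by explicit graphs of diameter two. The upper bound is a deterministic strategy for $4\lceil n^{1/3}\rceil+2$ cops on any connected graph, which queries many graph medians in parallel. We also prove that, on graphs of maximum degree $\Delta$, the largest number of cops needed is $\Theta(\Delta)$. Finally, for \emph{partial feedback}, where a query returns only one direction, we answer a second question of Jones and Kinnersley: their bound of $k+1$ cops for $k$-degenerate graphs is tight for every $k\geq 3$.\newline

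\textbf{Keywords:} localization game, direction query, moving target, graph median, lower bound.
\end{abstract}

\section{Introduction}

A target that stays at a fixed vertex of a graph is easy to find by asking for directions. Suppose that a query at a vertex reveals the first edge of a shortest path to the target. Then $\log n$ queries suffice in a path with $n$ vertices, in a tree~\cite{OP06} and, as Emamjomeh-Zadeh, Kempe and Singhal~\cite{EKS16} proved, in every connected undirected graph. The reason is that every set of candidate vertices has a \emph{median}, at which any answer rules out at least half of the set. Deligkas, Mertzios and Spirakis~\cite{DMS19} expressed this property through a potential $\Gamma$ that counts the candidates surviving the worst answer. Direction queries have also been studied with erroneous answers~\cite{EKS16,DTUW19}, and with a target that changes over time, where the aim is to bound the number of wrong guesses~\cite{EKMS20}.

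Targets that move after every round are the subject of pursuit-evasion games. In the \emph{localization game}, introduced for one cop by Seager~\cite{S12} and later studied for several cops~\cite{HJK18,BGG18,BK20}, each cop queries a vertex and learns its \emph{distance} from an invisible robber. The robber may then cross an edge. The parameter of interest is the number of simultaneous queries, or cops, needed to determine his position eventually.

Jones and Kinnersley~\cite{JK26} recently introduced the \emph{directional localization game}, in which the queries return directions instead of distances. The queries model sensors that detect the bearing of a signal but not its range. The game has two versions. With \emph{partial feedback} a query at $v$ returns one neighbor of $v$ on a shortest path to the robber, chosen adversarially, and with \emph{full feedback} it returns all such neighbors. The numbers of cops needed on a graph $G$ are denoted by $\zeta_d(G)$ and $\zf(G)$, respectively. It is shown in~\cite{JK26} that $\zf(G)\leq\zeta_d(G)\leq\lfloor n/2\rfloor$, and that $\zeta_d(G)\leq k+1$ if $G$ is $k$-degenerate. With partial feedback the bound $\lfloor n/2\rfloor$ is attained by complete bipartite graphs.

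Much less is known about full feedback. One cop wins on complete bipartite graphs and on chordal graphs, and two are needed on cycles of length at least five~\cite{JK26}, but no graph was known to require a third cop. Jones and Kinnersley ask whether there is a graph with $\zf(G)>2$, and they call this ``the most pressing and intriguing open question'' about the game~\cite[Question~6.4]{JK26}. Behind it lies the extremal problem of how large $\zf(G)$ can be on $n$ vertices, whose counterpart for the game of Cops and Robbers is the subject of Meyniel's conjecture (see~\cite{LP12,SS11}). We are aware of no earlier bounds on this maximum other than $2$ and $\lfloor n/2\rfloor$.

\subsection{Our contribution}

We answer the question of Jones and Kinnersley and solve the extremal problem up to a constant factor. For every $n\geq 27$ we prove that
\[
\frac{n^{1/3}-2}{6}\ \leq\ \max_{G}\ \zf(G)\ \leq\ 4\lceil n^{1/3}\rceil+2,
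\]
where $G$ ranges over the connected graphs with $n$ vertices.

We prove the lower bound in Section~\ref{sec:lb-n}. Our graphs have diameter two, which is smallest possible, as one cop wins on a complete graph. In Section~\ref{sec:lb-deg} we give a second construction, which has maximum degree at most $14k+7$ and defeats $k$ cops. Hence the bounds of~\cite{JK26} in terms of degeneracy and maximum degree have the right order of magnitude even with full feedback.

The upper bound is our main technical result and occupies Section~\ref{sec:ub}. We first show how medians split any set of candidates into small parts within a single round. This already yields $\zf(G)\leq\sqrt{2n}$. To reach the exponent $1/3$ we combine medians with sampled queries. The samples handle most moves of the robber, and the medians are spent only on the moves that the samples miss. For this reason the bound has no logarithmic factor. Section~\ref{sec:near} treats a robber who is next to a known vertex, and Section~\ref{sec:general} reduces the general case to this one. Randomness is used only to prove that suitable query sets exist. The strategy itself is deterministic and ends after polynomially many rounds.

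In Section~\ref{sec:partial} we consider partial feedback. The bound $\zeta_d(G)\leq k+1$ for $k$-degenerate graphs was known to be tight for $k=2$, and~\cite[Question~6.2]{JK26} asks whether it is ever tight for $k\geq3$. We show that it is tight for all such $k$.

\subsection{Our Model and Notation}

All graphs $G=(V,E)$ are finite, simple, undirected, unweighted and connected, with $n=|V|\geq2$. We write $d(x,y)$ for the distance between $x$ and $y$, and $D$ for the diameter of $G$. The set of neighbors of $v$ is $N(v)$. We put $N[v]=N(v)\cup\{v\}$ and $N[S]=\bigcup_{v\in S}N[v]$. The symbol $\log$ denotes the logarithm to base $2$.

The answer to a query at $v$, when the robber is at $x$, is the set
\[
F(v,x)=\begin{cases}
\{v\} & \text{if } x=v,\\
\{u\in N(v): d(u,x)=d(v,x)-1\} & \text{otherwise.}
\end{cases}
\]
Thus $F(v,x)=\{x\}$ if $d(v,x)\leq1$, and $F(v,x)=N(v)\cap N(x)$ if $d(v,x)=2$. We fix a linear order on $V$ and put $f(v,x)=\min F(v,x)$. Two vertices $x,y$ are \emph{$Q$-equivalent}, for $Q\subseteq V$, if $F(v,x)=F(v,y)$ for all $v\in Q$.

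The robber starts at a vertex of his choice. In each round he first stays in place or moves to a neighbor. Then $k$ cops simultaneously query a set of at most $k$ arbitrary vertices, which may depend on the answers of earlier rounds. (In~\cite{JK26} the robber moves at the end of a round. Since his starting vertex is arbitrary, this is the same game.) The \emph{candidate set} after a round consists of the last vertices of all walks of the robber that agree with all answers so far. The cops win if they can force this set to have a single element within a bounded number of rounds, and $\zf(G)$ is the least $k$ for which $k$ cops win. Until Section~\ref{sec:partial}, all queries have full feedback.

\section{Hiding the Robber}

In this section we construct graphs on which many cops are needed. In both constructions the position of the robber is a word, and each move writes one new letter. The robber always conceals the newest letter. The graphs are designed so that a query can learn about this letter only by guessing it, or by guessing the letter that was concealed in the previous round.

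\subsection{Lower Bound for Graphs of Diameter Two}\label{sec:lb-n}

Our first graph is a de Bruijn graph~\cite{dB46} together with a clique that provides shortcuts.

\begin{theorem}\label{thm:lb-n}
Let $q\geq2$ and $n\geq q^3+\binom q2$ be integers. There is a graph $G$ with $n$ vertices and diameter two such that $\zf(G)\geq q/6$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be an alphabet of $q$ letters. The vertices of $G$ are the $q^3$ \emph{words} $abc\in\Sigma^3$ and $n-q^3$ \emph{hubs}. Each hub is labeled by a set of two letters, and every such set is used at least once. The edges are as follows:
\begin{itemize}
\item the words $abc$ and $bcs$ are adjacent whenever they are distinct;
\item a hub is adjacent to every word whose middle letter is in its label;
\item any two hubs are adjacent.
\end{itemize}
Any two words are adjacent to a common hub, and the hubs form a clique. Since $G$ is not complete, its diameter is two.

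Say that a vertex \emph{contains} a letter if the letter occurs in its word or label. By construction, every vertex in the closed neighborhood of a word contains the middle letter of that word. Let $K(a,b)$ consist of the words $sab$, $s\in\Sigma$, and the hubs containing $b$. Then
\[
N[abc]=K(a,b)\cup\{abc\}\cup\{bcs:s\in\Sigma\}.
\]
Suppose that a vertex $z$ contains neither $b$ nor $c$. Then $z\notin N[abc]$, so $d(z,abc)=2$. Moreover, $z$ is adjacent to no word $bcs$. Hence
\begin{equation}\label{eq:hide}
F(z,abc)=N(z)\cap K(a,b),
\end{equation}
and the right-hand side does not depend on $c$.

Now let $k\geq1$ and $q\geq6k+1$. We show that the robber can maintain the following invariant against $k$ cops: there are letters $a,b$ and a set $C$ of at least $3k+1$ letters such that $abc$ is a candidate for every $c\in C$. This holds initially, when all vertices are candidates.

Consider the next round, and let $C'$ be the set of letters contained in none of the queried vertices. At most $3k$ letters lie outside $C'$. Therefore $|C'|\geq3k+1$, and there is a letter $c\in C\cap C'$. The words $bcs$ with $s\in C'$ all belong to $N[abc]$. By~\eqref{eq:hide}, applied to these words, they all give the same answers to the queries. When the robber gives these answers, the invariant holds again with $b,c,C'$ in place of $a,b,C$. So $k$ cops never win, and it follows that $q\leq6\zf(G)$.
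\end{proof}

For $q=13$ we obtain a graph with $2275$ vertices and $\zf(G)\geq3$, which answers~\cite[Question~6.4]{JK26}.

\subsection{Lower Bound for Graphs of Bounded Degree}\label{sec:lb-deg}

The hubs above have degree much larger than the number of cops. In the next theorem we use longer words, which allows us to replace the clique by a sparse graph.

\begin{theorem}\label{thm:lb-deg}
For every $k\geq1$ there is a graph $G$ of maximum degree at most $14k+7$ with $\zf(G)>k$.
\end{theorem}

\begin{proof}
Let $\Sigma$ have $q=2k+1$ letters, and choose $\ell\geq4$ with $2^{\ell-3}\geq\ell q^2$. A \emph{point} is a pair $(t,x)$, where $t\in\mathbb Z_\ell$ is its \emph{layer} and $x\in\Sigma^{\mathbb Z_\ell}$. We join $(t-1,x)$ and $(t,y)$ by an edge of \emph{type} $t$ if $x$ and $y$ agree outside coordinate $t$. A \emph{line} of layer $t$ is a set of $q$ points of that layer which agree outside coordinate $t$.

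For each of the $M=\ell q^{\ell-1}$ lines we add a \emph{hub}, adjacent to the points of the line. We write $\pi(v)$ for the hub adjacent to the point $v$. The hub of a line of layer $t$ has no letter in coordinate $t$, and it inherits its other letters from the line. We add two kinds of edges between hubs. First, we join $\pi(v)$ and $\pi(w)$ whenever $v,w$ are adjacent points. Second, we identify the hubs with $\mathbb Z_M$ arbitrarily and join $h$ to $2qh+j$ for $0\leq j<2q$, as in a generalized de Bruijn graph~\cite{II81}. Loops and repeated edges are discarded.

Every point has degree $2q+1$. The points of a line of layer $t$ have the same $q$ neighbors in layer $t-1$, and the neighbors of each of them in layer $t+1$ form one line. So a hub has at most $2q$ edges of the first kind. It has at most $4q$ of the second kind, because each residue modulo $M$ equals $2qh+j$ for exactly $2q$ pairs $(h,j)$. The maximum degree is therefore at most $7q=14k+7$. Since $(2q)^{\ell-3}\geq M$, the edges of the second kind connect any two hubs in at most $\ell-3$ steps. Thus $D\leq\ell-1$.

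Let $v=(t,x)$ and $v'=(t,x')$ lie on one line. Suppose that a vertex $z$ does not have the letter $x_{t-1}$ in coordinate $t-1$, and has neither $x_t$ nor $x'_t$ in coordinate $t$. We claim that $F(z,v)=F(z,v')$. Take any shortest path $z=w_0,w_1,\dots,w_m=v$, and note that $1\leq m\leq\ell-1$. It suffices to show that $d(w_1,v')\leq m-1$. Indeed, together with the symmetric statement, this gives $d(z,v)=d(z,v')$ and then both inclusions between the answers.

Assume first that one of $w_1,\dots,w_m$ is a hub, and let $w_i$ be the last one. Then $w_i=\pi(w_{i+1}),\pi(w_{i+2}),\dots,\pi(w_m),v'$ is a walk of length $m-i$, as required. Assume next that $w_1,\dots,w_m$ are points and that the path they form has an edge of type $t$. Replacing $x_t$ by $x'_t$ in coordinate $t$ of all vertices after the last such edge gives a walk of length $m-1$ from $w_1$ to $v'$.

In the remaining case the path $w_m,\dots,w_1$ consists of points, starts in layer $t$ and avoids type $t$. To use type $t-1$ it would have to use all the $\ell-1$ types $t+1,\dots,t+\ell-1$, but it has at most $\ell-2$ edges. So $w_1$ has the letters $x_{t-1}$ and $x_t$ in coordinates $t-1$ and $t$. Every neighbor of a point shares its letters in all but at most one coordinate. This contradicts the choice of $z$, and the claim follows.

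The robber now maintains that the candidate set contains $k+1$ points of one line. Suppose that this line is in layer $t-1$. One of the $k+1$ points has a letter in coordinate $t-1$ that none of the next $k$ queried vertices has there. Its neighbors in layer $t$ form a line, and at least $q-k=k+1$ of them have a letter in coordinate $t$ that no queried vertex has there. By the claim these points give the same answers, so the robber can keep all of them as candidates.
\end{proof}

Since $\zf(G)\leq\Delta+1$ for graphs of maximum degree $\Delta$ by~\cite[Theorem~3.1]{JK26}, we obtain the following.

\begin{corollary}
The maximum of $\zf(G)$ over all graphs of maximum degree at most $\Delta$ is $\Theta(\Delta)$.
\end{corollary}

\section{Locating the Robber}\label{sec:ub}

In this section we give strategies for the cops on an arbitrary graph. They are assembled from procedures that play some rounds and then return a vertex. Between rounds, the \emph{position} of the robber means his position in the last round played, or his starting vertex if there was none. If a deterministic procedure returns this position against every walk of the robber, then the candidate set is a singleton and the cops have won.

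We will call procedures without knowing whether their assumptions on the robber's position hold. Their bounds on queries and rounds are therefore proved for all walks of the robber. Only the correctness of the output depends on the assumptions.

\subsection{Querying Many Medians at Once}

For $S\subseteq V$ and $v\in V$, the potential of~\cite{DMS19} is
\[
\Gamma_S(v)=\max_{u\in N(v)}|\{x\in S:u\in F(v,x)\}|.
\]
There is always a vertex $v$ with $\Gamma_S(v)\leq|S|/2$~\cite{EKS16,DMS19}, and we call it a \emph{median} of $S$. Indeed, let $v$ minimize $\sum_{x\in S}d(v,x)$. If a neighbor $u$ belonged to $F(v,x)$ for more than half of the vertices $x\in S$, then replacing $v$ by $u$ would decrease the sum. The next lemma applies medians recursively, in the way that centroids are used to cut a tree into small pieces.

\begin{lemma}\label{lem:split}
For every $S\subseteq V$ and every real $m\geq1$ there is a set $Q=\Split(S,m)$ of at most $2|S|/m$ vertices such that every $Q$-equivalence class has at most $m$ elements in $S$.
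\end{lemma}

\begin{proof}
If $|S|\leq m$ we take $Q=\emptyset$. For $|S|>m$ we prove the stronger bound $|Q|\leq2|S|/m-1$ by induction on $|S|$. Let $v$ be a median of $S$, and partition $S$ according to the value of $F(v,\cdot)$. The part with answer $\{v\}$ has at most one element, and every other part has at most $\Gamma_S(v)$ elements. As $|S|\geq2$, all parts have size at most $|S|/2$.

Let $S_1,\dots,S_j$ be the parts of size greater than $m$, and let $Q$ consist of $v$ and the sets obtained inductively for these parts. Then $Q$ splits $S$ as required, and $|Q|\leq1-j+\frac2m\sum_i|S_i|$. For $j\geq2$ this is at most $2|S|/m-1$. For $j\leq1$ it is at most $|S|/m$, which is smaller than $2|S|/m-1$.
\end{proof}

We show next that the cops can finish once they have a short list containing the robber's position. The procedure $\Merge(L)$ repeats the following round while $|L|\geq2$: it queries all of $L$ and replaces $L$ by the set of vertices of $N[L]$ that agree with all these answers. At the end it returns the element of $L$, or an arbitrary vertex if $L$ is empty.

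\begin{lemma}\label{lem:merge}
$\Merge(L)$ plays at most $D$ rounds with at most $|L|$ queries each. If the robber is in $L$ when it is called, then it returns his position.
\end{lemma}

\begin{proof}
Let $L'$ be the list obtained from $L$ in one round. If the robber was in $L$, then he is now in $L'$. For each $x'\in L'$ choose a \emph{parent} $x\in L$ with $x'\in N[x]$. The answer at $x$ is $F(x,x')=\{x'\}$, so distinct vertices have distinct parents and $|L'|\leq|L|$.

Let $x',y'\in L'$ be distinct, with parents $x,y$, and put $\delta=d(x',y')\geq1$. We have $F(x,y')=\{x'\}$. Hence $y'\neq x$, every shortest path from $x$ to $y'$ starts with the edge $xx'$, and $d(x,y')=\delta+1$. Symmetrically, $yy'$ is an edge and $d(y,x')=\delta+1$. In particular $d(x,y)\geq\delta$.

If $d(x,y)=\delta$, then a shortest path from $x$ to $y$, followed by $yy'$, is a shortest path from $x$ to $y'$. Its second vertex is $x'$, so $d(x',y)=\delta-1$, a contradiction. Thus $d(x,y)>d(x',y')$. The largest distance within the list therefore decreases in each round, until at most one vertex is left.
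\end{proof}

These two lemmas already improve the bound $\lfloor n/2\rfloor$.

\begin{theorem}\label{thm:sqrt}
Every graph $G$ with $n$ vertices satisfies $\zf(G)\leq\sqrt{2n}$.
\end{theorem}

\begin{proof}
Query the set $\Split(V,\sqrt{2n})$, which has at most $\sqrt{2n}$ vertices. Then apply $\Merge$ to the at most $\sqrt{2n}$ vertices that agree with the answers.
\end{proof}

To do better, the cops also follow the robber. The \emph{lag} of a vertex is its distance from the robber's position, which the cops need not know. A \emph{pointer} is a variable $u$ that holds a vertex. To \emph{update} it in a round, the cops query $u$ and replace it by $f(u,r)$, where $r$ is the robber's position in that round. Pointers and the following observation come from the proof of~\cite[Theorem~3.1]{JK26}.

\begin{lemma}\label{lem:pointer}
Let $u$ have lag $\rho$ before a round in which it is queried, and let $r$ be the robber's position in that round. After the round:
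\begin{enumerate}
\item[(a)] every vertex of $F(u,r)$ has lag $\max\{d(u,r)-1,0\}\leq\rho$;
\item[(b)] if $x\in F(u,r)$ was queried in the same round, then the cops know the vertex $f(x,r)$, and its lag is at most $\max\{\rho-1,0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d(u,r)\leq\rho+1$. For any $v$, the vertices of $F(v,r)$ are at distance $\max\{d(v,r)-1,0\}$ from $r$. Apply this to $v=u$ and then to $v=x$.
\end{proof}

In particular, one query per round prevents the lag of a pointer from increasing. For the rest of Section~\ref{sec:ub} we fix
\[
k=\lceil n^{1/3}\rceil .
\]
We will twice use the inequality $\lambda e^{-\lambda}\leq1/e$, valid for all $\lambda\geq0$.

\subsection{Upper Bound for a Robber Next to a Known Vertex}\label{sec:near}

Suppose that a pointer $u$ has lag $1$. To keep the lag positive, the robber must move to a vertex $x$ with $d(u,x)=2$. The query at $u$ then confines him to the set
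\[
W(u,x)=\{w\in V: d(u,w)=2\text{ and }F(u,w)=F(u,x)\}.
\]

\begin{definition}
For $d(u,x)=2$, the pair $C(u,x)=(f(u,x),W(u,x))$ is called a \emph{cell}.
\end{definition}

There are at most $n^2$ cells. The idea of our procedure is that every cell $(v,W)$ is dangerous for the robber. If $N[W]$ is small, then medians split it into short lists in the round after he enters $W$. If $N[W]$ is large, then it is likely to contain a vertex that was sampled and queried in the round \emph{before} he enters $W$. The next lemma shows how the cops exploit such a vertex. In it, $r$ and $r'$ are consecutive positions of the robber.

\begin{lemma}\label{lem:ahead}
Let $r\in N[u]$ and $z\in V$. Among the vertices $x\in N[u]$ with $F(z,x)=F(z,r)$, let $x_z$ be one that is nearest to $z$. If $r'\in N[r]$ satisfies $d(u,r')=2$ and $z\in N[W(u,r')]$, then $x_z\in F(u,r')$.
\end{lemma}

\begin{proof}
Choose $w\in W(u,r')$ with $z\in N[w]$. The vertex $r$ is a common neighbor of $u$ and $r'$, so $r\in F(u,r')=F(u,w)$. Hence $r$ is adjacent to $w$, and $d(z,x_z)\leq d(z,r)\leq2$. If $d(z,r)\leq1$, then $\{x_z\}=F(z,x_z)=F(z,r)=\{r\}$ and we are done.

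Let $d(z,r)=2$. Then $z\neq w$, and $w\in F(z,r)=F(z,x_z)$. If $d(z,x_z)\leq1$, this gives $w=x_z\in N[u]$, contrary to $d(u,w)=2$. So $d(z,x_z)=2$, and $w$ is adjacent to $x_z$. Since $x_z\in N[u]$ and $d(u,w)=2$, we conclude that $x_z\in F(u,w)=F(u,r')$.
\end{proof}

The cops can determine $x_z$ before the robber moves to $r'$. If they query both $u$ and $x_z$, they find him by Lemma~\ref{lem:pointer}(b).

The usual union bound needs order $k\log n$ samples to meet all the sets $N[W]$ of size greater than $k^2$. To avoid the logarithm we use a new sample of size $k$ in each round. Put $T=\lfloor2\ln n\rfloor+2$. Given sets $P_1,\dots,P_T\subseteq V$, we define families of cells $H_T,H_{T-1},\dots,H_1$, in this order. The family $H_T$ consists of the cells $(v,W)$ with $P_T\cap N[W]=\emptyset$. For $t<T$ and a cell $(v,W)$, let
\[
E_{t+1}(v,W)=\{y\in N[W]: d(v,y)=2\text{ and }C(v,y)\in H_{t+1}\},
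\]
and let
\[
(v,W)\in H_t\quad\Longleftrightarrow\quad P_t\cap N[W]=\emptyset\ \text{ and }\ |E_{t+1}(v,W)|>k^2 .
\]
Informally, a cell is in $H_t$ if the sample misses it and it has too many continuations of the same kind for the medians to handle.

\begin{lemma}\label{lem:samples}
There are sets $P_1,\dots,P_T$, each of size at most $k$, for which $H_1=\emptyset$.
\end{lemma}

\begin{proof}
We may assume that there is at least one cell. Form each $P_t$ by drawing $k$ uniformly random vertices, with all draws independent. Let $\beta_t$ be the maximum, over all cells, of the probability that the cell belongs to $H_t$.

Fix $t<T$ and a cell $(v,W)$, and put $m=|N[W]|$. The set $P_t$ misses $N[W]$ with probability at most $e^{-km/n}$. The set $E_{t+1}(v,W)$ depends only on $P_{t+1},\dots,P_T$, and its expected size is at most $m\beta_{t+1}$. By independence and Markov's inequality,
\[
\Pr\bigl((v,W)\in H_t\bigr)\leq e^{-km/n}\cdot\frac{m\beta_{t+1}}{k^2}
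\leq\frac{n}{ek^3}\,\beta_{t+1}\leq\frac{\beta_{t+1}}{e}.
\]
Hence $\beta_1\leq e^{-(T-1)}<n^{-2}$, and the expected size of $H_1$ is less than $1$.
\end{proof}

Fix such sets and put $P_{T+1}=\emptyset$. The resulting procedure is Algorithm~\ref{alg:near}. Its rounds are numbered from $0$, and $r_t$ denotes the robber's position in round $t$. The algorithm refers to $r_t$ only through answers received in round $t$.

\begin{algorithm}[htb]
\caption{$\Near(u)$: locate the robber, provided that $u$ has lag at most $1$}\label{alg:near}
\begin{algorithmic}[1]
\STATE Round $0$: query $\{u\}\cup P_1$; \ $u_0\leftarrow f(u,r_0)$; \ $Q_1\leftarrow\emptyset$
\FOR{$t=1,\dots,T$}
\STATE For each $z\in P_t$, choose $x_z$ nearest to $z$ among the $x\in N[u_{t-1}]$ with $F(z,x)=F(z,r_{t-1})$, if there is such an $x$; let $X_t$ be the set of chosen vertices
\STATE Round $t$: query $\{u_{t-1}\}\cup X_t\cup Q_t\cup P_{t+1}$; \ $A\leftarrow F(u_{t-1},r_t)$
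\STATE $u_t\leftarrow\min A$; \ $W_t\leftarrow\{w: d(u_{t-1},w)=2\text{ and }F(u_{t-1},w)=A\}$
\IF{there is a vertex $x\in A\cap X_t$}
\RETURN $f(x,r_t)$ \label{ln:double}
\ENDIF
\IF{$W_t=\emptyset$ or $P_t\cap N[W_t]\neq\emptyset$}
\RETURN $u_t$ \label{ln:pointer}
\ENDIF
\IF{$(u_t,W_t)\in H_t$}
\RETURN $\Merge(\{u_t\}\cup\{y\in S_t: y\text{ is $Q_t$-equivalent to }r_t\})$ \label{ln:merge}
\ENDIF
\STATE $S_{t+1}\leftarrow E_{t+1}(u_t,W_t)$; \ $Q_{t+1}\leftarrow\Split(S_{t+1},2k)$ \label{ln:next}
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:near}
$\Near(u)$ always returns a vertex, after $O(D+\log n)$ rounds with at most $3k+1$ queries each. If $u$ has lag at most $1$ when it is called, then it returns the robber's position.
\end{lemma}

\begin{proof}
If $W_t\neq\emptyset$, then $(u_t,W_t)$ is the cell $C(u_{t-1},w)$ for any $w\in W_t$. Since $H_1=\emptyset$, line~\ref{ln:merge} is reached only for $t\geq2$, when $S_t$ has been defined.

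If line~\ref{ln:next} is reached, then $P_t\cap N[W_t]=\emptyset$ and $(u_t,W_t)\notin H_t$. By the definition of $H_t$, this forces $t<T$ and $|S_{t+1}|\leq k^2$. So the algorithm returns in iteration $T$ at the latest, and $|Q_{t+1}|\leq k$ by Lemma~\ref{lem:split}. Each of the rounds $0,\dots,T$ thus has at most $3k+1$ queries. The list passed to $\Merge$ has at most $2k+1$ elements, and the first statement follows from Lemma~\ref{lem:merge}.

Now let $u$ have lag at most $1$. By Lemma~\ref{lem:pointer}(a), $d(u_t,r_t)\leq1$ for all $t$, and for $t\geq1$,
\begin{equation}\label{eq:lagone}
u_t\neq r_t\quad\Longrightarrow\quad u_{t-1}\neq r_{t-1},\quad d(u_{t-1},r_t)=2,\quad r_t\in W_t=W(u_{t-1},r_t).
\end{equation}
We check the three ways in which the algorithm returns. The output of line~\ref{ln:double} is $r_t$ by Lemma~\ref{lem:pointer}(b).

Suppose that line~\ref{ln:pointer} is executed and $u_t\neq r_t$. By~\eqref{eq:lagone}, $W_t$ is nonempty, so some $z\in P_t$ lies in $N[W(u_{t-1},r_t)]$. The vertex $x_z$ exists because $r_{t-1}\in N[u_{t-1}]$. Lemma~\ref{lem:ahead}, applied to $u_{t-1},r_{t-1},r_t$, gives $x_z\in A$. The algorithm would then have returned at line~\ref{ln:double}, a contradiction.

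Finally, suppose that line~\ref{ln:merge} is executed. By Lemma~\ref{lem:merge} it suffices to show that $r_t$ is in the list. This is clear if $r_t=u_t$. Otherwise, applying~\eqref{eq:lagone} to $t$ and to $t-1\geq1$ gives $r_{t-1}\in W_{t-1}$, $d(u_{t-1},r_t)=2$ and $C(u_{t-1},r_t)=(u_t,W_t)\in H_t$. Hence $r_t\in E_t(u_{t-1},W_{t-1})=S_t$, as required.
\end{proof}

\subsection{Upper Bound for an Arbitrary Starting Position}\label{sec:general}

It remains to handle a pointer $u$ of arbitrary lag. We show that the cops can either decrease the lag or find $k$ vertices one of which has lag at most $1$.

If the lag does not decrease, then the robber moves away from $u$, so the direction from $u$ to his old position appears in the new answer at $u$. Suppose that his old position is known to lie in a set $X$ and that his new position is $y$. Then the old position belongs to
\[
Y(y)=\{x\in X: f(u,x)\in F(u,y)\},
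\]
a set that the cops learn from the answer at $u$. If this set is small, it is the one we are looking for. If it is large, then a sample $Z$ from $X$ is likely to meet it, and querying the vertices $f(u,x)$, $x\in Z$, decreases the lag. Medians take care of the remaining positions, which form the set
\[
M(u,X,Z)=\{y\in V: |Y(y)|>k\text{ and }Y(y)\cap Z=\emptyset\}.
\]

\begin{lemma}\label{lem:missed}
For every $u\in V$ and $X\subseteq V$ with $|X|>k$, there is a set $Z\subseteq X$ with $|Z|\leq k$ and $|M(u,X,Z)|\leq k|X|/e$.
\end{lemma}

\begin{proof}
Let $s=|X|$, and form $Z$ by $k$ independent uniform draws from $X$. A set $Y(y)$ of size greater than $k$ is missed with probability at most $e^{-k^2/s}\leq s/(ek^2)$. So the expected size of $M(u,X,Z)$ is at most $ns/(ek^2)\leq ks/e$.
\end{proof}

\begin{algorithm}[htb]
\caption{$\Advance(u)$: decrease the lag, or get next to the robber}\label{alg:advance}
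\begin{algorithmic}[1]
\STATE $X\leftarrow V$
\WHILE{$|X|>k$}
\STATE Choose $Z$ by Lemma~\ref{lem:missed}; \ $B\leftarrow\{f(u,x):x\in Z\}$
\STATE $M\leftarrow M(u,X,Z)$; \ $Q\leftarrow\Split(M,|X|/2)$
\STATE Query $\{u\}\cup B\cup Q$; \ $A\leftarrow F(u,r)$, where $r$ is the robber's new position
\IF{there is a vertex $b\in A\cap B$}
\RETURN $(f(b,r),\emptyset)$ \label{ln:gain}
\ENDIF
\STATE $Y\leftarrow\{x\in X:f(u,x)\in A\}$; \ $u\leftarrow\min A$
\IF{$|Y|\leq k$}
\RETURN $(u,Y)$ \label{ln:small}
\ENDIF
\STATE $X\leftarrow\{y\in M:y\text{ is $Q$-equivalent to }r\}$ \label{ln:halve}
\ENDWHILE
\RETURN $(u,X)$ \label{ln:end}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:advance}
$\Advance(u)$ (Algorithm~\ref{alg:advance}) plays at most $\lceil\log n\rceil$ rounds with at most $3k+1$ queries each, and returns a pair $(u',Y)$ with $|Y|\leq k$. Let $\rho$ be the lag of $u$ at the start and $\rho'$ the lag of $u'$ at the end. Then $\rho'\leq\rho$. If $\rho'=\rho\geq1$, then the robber is in $N[Y]$ at the end.
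\end{lemma}

\begin{proof}
Inside the loop $|X|\geq2$, so Lemmas~\ref{lem:split} and~\ref{lem:missed} give $|Q|\leq4|M|/|X|\leq4k/e\leq2k$. Also $|B|\leq k$, and line~\ref{ln:halve} reduces $|X|$ by at least half. This proves the bounds on queries and rounds. The returned set has size at most $k$ by construction, and the lag never increases by Lemma~\ref{lem:pointer}.

Assume that $\rho'=\rho\geq1$. Then the lag of the pointer equals $\rho$ throughout, and line~\ref{ln:gain} is never executed, by Lemma~\ref{lem:pointer}(b). We claim that the robber is in $X$ whenever the loop condition is tested. This holds initially.

Consider an iteration that starts with the pointer at $u$ and the robber at $x\in X$, and in which he moves to $r$. As the lag stays equal to $\rho\geq1$, we have $d(u,x)=\rho$ and $d(u,r)=\rho+1$. The neighbor $f(u,x)$ of $u$ is at distance $\rho-1$ from $x$, and hence at distance at most $\rho$ from $r$. So $f(u,x)\in A$, which means that $x\in Y=Y(r)$. If the algorithm returns at line~\ref{ln:small}, then $r\in N[Y]$, as required.

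Otherwise $|Y(r)|>k$. Moreover $Y(r)\cap Z=\emptyset$, since $A\cap B=\emptyset$. Thus $r\in M$, and $r$ belongs to the new set $X$. This proves the claim, and with it the correctness of line~\ref{ln:end}.
\end{proof}

We now combine the three procedures.

\begin{theorem}\label{thm:main}
Every graph $G$ with $n$ vertices satisfies $\zf(G)\leq4\lceil n^{1/3}\rceil+2$. This many cops can win within $O\bigl(n^{1/3}D(D+\log n)\bigr)$ rounds.
\end{theorem}

\begin{proof}
The cops keep two pointers $u$ and $p$, initially arbitrary, and at times up to $k$ auxiliary pointers. While a procedure runs, they update in every round all the pointers that were not passed to it. They play $D$ phases, each consisting of three steps.
\begin{enumerate}
\item Set $(u,Y)\leftarrow\Advance(u)$, and put an auxiliary pointer on each vertex of $Y$.
\item For each auxiliary pointer $y$ in turn, set $y\leftarrow\Near(y)$.
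\item Set $p\leftarrow\Merge(L)$, where $L$ consists of the vertices held by $p$ and by the auxiliary pointers. The auxiliary pointers are discarded.
\end{enumerate}
After the last phase they output $\Merge(\{u,p\})$.

The lag of $u$ never increases. If $p$ has lag $0$ after some phase, then it has lag $0$ after all later phases, by Lemmas~\ref{lem:merge} and~\ref{lem:pointer}(a).

Suppose that $u$ has positive lag after the last phase. Its initial lag was at most $D$, so in some phase Step~1 left the lag unchanged and positive. By Lemma~\ref{lem:advance}, one of the auxiliary pointers of that phase starts with lag at most $1$. This remains true until its turn in Step~2. By Lemma~\ref{lem:near} it then gets lag $0$, which it keeps until Step~3. Hence $p$ has lag $0$ at the end of that phase. In every case, therefore, one of $u,p$ has lag $0$ after the last phase, and the final call to $\Merge$ returns the robber's position.

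A round of Step~1 uses at most $(3k+1)+1$ queries. A round of Step~2 uses at most $(3k+1)+(k-1)+2=4k+2$, and a round of Step~3 at most $k+2$. Each phase lasts $O(k(D+\log n))$ rounds.
\end{proof}

For $n\geq27$ we may take $q=\lfloor n^{1/3}\rfloor-1$ in Theorem~\ref{thm:lb-n}, which gives a graph with $\zf(G)\geq(n^{1/3}-2)/6$. Together with Theorem~\ref{thm:main}, this yields our main result.

\begin{corollary}
The maximum of $\zf(G)$ over all connected graphs with $n$ vertices is $\Theta(n^{1/3})$. The same holds for the maximum over those of diameter two.
\end{corollary}

\section{Less Informative Queries}\label{sec:partial}

In this section we consider partial feedback, where the answer at $v$ is a single vertex of $F(v,r)$, chosen by the robber at $r$. A graph is \emph{$k$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $k$. Such graphs satisfy $\zeta_d(G)\leq k+1$~\cite[Theorem~3.1]{JK26}. The following construction extends the example given in~\cite{JK26} for $k=2$.

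\begin{theorem}\label{thm:degenerate}
For every $k\geq2$ there is a $k$-degenerate graph $G$ with $\zeta_d(G)=k+1$.
\end{theorem}

\begin{proof}
Take a complete bipartite graph with parts $A$ and $B$, where $|A|=k+1$ and $|B|=k$. For each $a\in A$ add a vertex $c_a$ adjacent to $A\setminus\{a\}$. The resulting graph is bipartite. Deleting first the vertices $c_a$, then $A$ and then $B$ shows that it is $k$-degenerate.

Against $k$ cops the robber maintains a candidate set $R$ with $|R|\geq2$ and $N[R]\supseteq A\cup N(a)$ for some $a\in A$. This holds initially. Suppose that the next queried set is $B$. The robber answers $a$ to every query. Then $a$ and all vertices $c_{a'}$ with $a'\neq a$ are candidates. Since $k\geq2$, the neighborhoods of the latter cover $A$, and the invariant holds again.

Otherwise there are unqueried vertices $b\in B$ and $a'\in A$, and both lie in $N[R]$. The robber answers $b$ to the queries in $A$, and $a'$ to the queries in $N(a')$. The only other vertex is $c_{a'}$, which is at distance $2$ from $b$ and at distance $3$ from $a'$. If it is queried, he answers with any of its neighbors. All these answers are valid for both $a'$ and $b$, and $N[\{a',b\}]\supseteq A\cup N(a')$. So the invariant is preserved, and $k$ cops do not win.
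\end{proof}

\section{Conclusions}

Two cops do not always suffice in the directional localization game with full feedback, and the worst case on $n$ vertices is $\Theta(n^{1/3})$. Since the worst case with partial feedback is $\lfloor n/2\rfloor$, seeing all the directions to a moving target gives the cops a polynomial advantage. For a stationary target, in contrast, the worst-case number of queries is $\Theta(\log n)$ with either kind of feedback.

Several questions remain. We have not optimized the constants $1/6$ and $4$, and we do not know whether the maximum of $\zf(G)/n^{1/3}$ tends to a limit. The strategy of Theorem~\ref{thm:sqrt} ends within $D+1$ rounds, while our bound for the strategy of Theorem~\ref{thm:main} is much larger. What is the trade-off between cops and rounds? Finally, it would be interesting to know on which classes two cops do suffice. Planar graphs need at most six by the degeneracy bound of~\cite{JK26}. Does some planar graph need three cops with full feedback?

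\begin{thebibliography}{99}

\bibitem{BK20}
A.~Bonato and W.~B. Kinnersley.
Bounds on the localization number.
\emph{Journal of Graph Theory}, 94, 2020. arXiv:1806.05286.

\bibitem{BGG18}
B.~Bosek, P.~Gordinowicz, J.~Grytczuk, N.~Nisse, J.~Sok\'o{\l}, and M.~\'Sleszy\'nska-Nowak.
Localization game on geometric and planar graphs.
\emph{Discrete Applied Mathematics}, 251, 2018. arXiv:1709.05904.

\bibitem{dB46}
N.~G. de Bruijn.
A combinatorial problem.
\emph{Proceedings of the Koninklijke Nederlandse Akademie van Wetenschappen}, 49, 1946.

\bibitem{DMS19}
A.~Deligkas, G.~B. Mertzios, and P.~G. Spirakis.
Binary search in graphs revisited.
\emph{Algorithmica}, 81, 2019. arXiv:1702.08899.

\bibitem{DTUW19}
D.~Dereniowski, S.~Tiegel, P.~Uzna\'nski, and D.~Wolleb-Graf.
A framework for searching in graphs in the presence of errors.
In \emph{Proceedings of SOSA}, 2019. arXiv:1804.02075.

\bibitem{EKMS20}
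E.~Emamjomeh-Zadeh, D.~Kempe, M.~Mahdian, and R.~E. Schapire.
Interactive learning of a dynamic structure.
In \emph{Proceedings of ALT}, 2020.

\bibitem{EKS16}
E.~Emamjomeh-Zadeh, D.~Kempe, and V.~Singhal.
Deterministic and probabilistic binary search in graphs.
In \emph{Proceedings of STOC}, 2016. arXiv:1503.00805.

\bibitem{HJK18}
J.~Haslegrave, R.~A.~B. Johnson, and S.~Koch.
Locating a robber with multiple probes.
\emph{Discrete Mathematics}, 341, 2018. arXiv:1703.06482.

\bibitem{II81}
M.~Imase and M.~Itoh.
Design to minimize diameter on building-block network.
\emph{IEEE Transactions on Computers}, C-30, 1981.

\bibitem{JK26}
J.~Jones and W.~B. Kinnersley.
The directional localization game on graphs.
arXiv:2609.01745, 2026.

\bibitem{LP12}
L.~Lu and X.~Peng.
On Meyniel's conjecture of the cop number.
\emph{Journal of Graph Theory}, 71, 2012.

\bibitem{OP06}
K.~Onak and P.~Parys.
Generalization of binary search: searching in trees and forest-like partial orders.
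In \emph{Proceedings of FOCS}, 2006.

\bibitem{SS11}
A.~Scott and B.~Sudakov.
A bound for the cops and robbers problem.
\emph{SIAM Journal on Discrete Mathematics}, 25, 2011.

\bibitem{S12}
S.~Seager.
Locating a robber on a graph.
\emph{Discrete Mathematics}, 312, 2012.

\end{thebibliography}

\end{document}
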